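\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ptl}{\partial}
\newcommand{\dlt}{\delta}
\newcommand{\sgm}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ves}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\psp}{\vspace{0.4cm}}
\newcommand{\pse}{\vspace{0.2cm}}
\begin{document}

\begin{center}{\Large \bf Finitely Presented Simple Lie Algebras of Witt Type with Intermediate Growth}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.3cm}

\begin{center}{\Large \bf Abstract}\end{center}

{\small Over any field of characteristic 0 and for each $r\geq 1$, we construct finitely presented central simple Lie algebras of Witt type with growth $\exp(k^{r/(r+1)})$. They satisfy polynomial identities. Every algebra generated by finitely many generic vector fields embeds in one of them. The construction rests on a necessary and sufficient condition for finite presentability in a class of generalized Witt algebras defined by linear differential equations.}

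\section{Introduction}

A commutative algebra with finitely many commuting derivations determines a Lie algebra of Witt type. Kawamoto [K] obtained simple Lie algebras in this way from group algebras. Osborn [O] and Xu [X] used tensor products of group algebras with polynomial algebras and treated all four Cartan types. Passman [P] determined when a Lie algebra of Witt type is simple. The problem stressed in [X] is to find new explicit simple algebras of Cartan type. The finitely generated algebras in [K], [O] and [X] all have polynomial growth, as the classical ones do. It is natural to ask whether this is forced, at least for finitely presented algebras, and which algebras of Witt type are finitely presented.

Polynomial growth is the hypothesis in Mathieu's classification [M] of simple graded Lie algebras. For finitely generated associative algebras, it follows from any polynomial identity by Shirshov's theorem. Algebras of Witt type satisfy polynomial identities too, but Kirillov, Kontsevich and Molev [KKM] found that generic vector fields generate Lie algebras of intermediate growth. These are residually nilpotent and so far from simple. Greenfeld [G] constructed many finitely generated simple Lie algebras of intermediate growth. They come from simple associative algebras and satisfy no identity. Finitely presented associative algebras of intermediate growth are known [Ko], including simple ones [BS]. For groups, Nekrashevych [N] found simple examples of intermediate growth, while the existence of finitely presented ones is a well-known problem. We know of no earlier finitely generated simple Lie algebra of characteristic 0 that has intermediate growth and satisfies an identity. We shall construct finitely presented ones.

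We now fix the notation needed to state the results. The ground field $\F$ is arbitrary of characteristic 0. The Lie algebra of polynomial vector fields in $m$ variables is denoted by $W_m$. We fix $m\geq 2$ and put
\begin{equation}
O=\F[x_1,\dots,x_m],\qquad \ptl_j=\ptl/\ptl x_j,\qquad T=\sum_{j=1}^m\F\ptl_j,\qquad W=W_m=OT.
\end{equation}
A {\it differential algebra} is a commutative associative unital algebra $A$ with commuting derivations $\dlt_1,\dots,\dlt_n$. It is a module over the polynomial ring $P=\F[\dlt_1,\dots,\dlt_n]$. On a tensor product of $P$-modules, $\dlt_i$ acts by the Leibniz rule. Let $D_1,\dots,D_{n+m}$ be the list $\dlt_1,\dots,\dlt_n,\ptl_1,\dots,\ptl_m$. The free $A\otimes O$-module $\cW(A)$ on these symbols is a Lie algebra under
\begin{equation}\label{bracket}
[fD_p,gD_q]=fD_p(g)D_q-gD_q(f)D_p\qquad\mbox{for}\;\;f,g\in A\otimes O.
\end{equation}
This is the algebra of Witt type attached to $A\otimes O$, and $n+m$ is its {\it rank}. It satisfies every identity of $W_{n+m}$, since such an identity amounts to the formal vanishing of differential polynomials.

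We say that $A$ is of {\it linear type} if
\begin{equation}\label{linear}
A=B\otimes S(U),\qquad \dlt_i(B)\subset B,\qquad \dlt_i(U)\subset B+U,
\end{equation}
where $B\neq 0$ is a finitely generated algebra, $S(U)$ is the symmetric algebra of a vector space $U$, and the $P$-module
\begin{equation}
N=(B+U)/B
\end{equation}
is finitely generated. Thus $A$ is obtained from $B$ by adjoining the general solution of an inhomogeneous linear system with constant coefficients.

Let $L=F/R$, where $F$ is a free Lie algebra of finite rank. Then $L$ is of {\it type} $FP_2$ if the $L$-module $R/[R,R]$ is finitely generated. Let $\gamma(k)$ be the dimension of the span in $L$ of the Lie words of length at most $k$. We say that $L$ has {\it growth} $\exp(k^{\al})$ if $k^{-\al}\log\gamma(k)$ lies between two positive constants for large $k$. Neither notion depends on the generators.
\psp

{\bf Theorem 1.1}. {\it Let $A$ be of linear type. The following are equivalent:

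{\rm (a)} $\cW(A)$ is finitely presented;

{\rm (b)} $\cW(A)$ is of type $FP_2$;

{\rm (c)} $N\otimes N$ is a finitely generated $P$-module.}
\psp

{\bf Theorem 1.2}. {\it For all $r,q\geq 1$, there is a finitely presented central simple Lie algebra of Witt type of rank $2r+3$ which has growth $\exp(k^{r/(r+1)})$ and contains the free algebra of rank $q$ in the variety generated by $W_r$.}
\psp

The smallest example has rank 5 and is built from a solution of the heat equation $u_t=u_{xx}$. The same construction with $u_t=u_{xxx}$ gives a simple algebra of the same rank and growth that is not finitely presented.

Condition (c) is the one found by Bryant and Groves [BG] for metabelian Lie algebras. The device of enforcing it by adjoining the squares of the operators goes back to Baumslag [B]. Our point is that the same condition governs these algebras, which are perfect and may be simple. To prove this, we recover $A$ from the copies of the adjoint module of $W$ in a finitely presented cover of $\cW(A)$. This is in the spirit of the coordinatization of root-graded Lie algebras [BM] and of the finite presentations of Steinberg Lie algebras in [ZZ]. Lemma 2.4 below plays the role of Dong's lemma for vertex algebras.

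The two polynomial variables $x_1,x_2$ are essential to our method. For $A$ not of linear type we prove only a necessary condition (Proposition 3.1), and we do not treat the types S, H and K.

Section 2 prepares the facts on $W$-modules, and Section 3 proves Theorem 1.1. We compute the growth in Section 4 and construct the simple algebras in Section 5.

\section{Copies of the Adjoint Module}

The purpose of this section is to show that two copies of $W$ in a Lie algebra can be multiplied as soon as one relation holds, and that their products inherit this property.

We use the classical fact that $W_k$ is simple and finitely presented for every $k\geq 1$. Defining relations are given in [LP]; finite presentability also follows from the finiteness theorem for homology in [FKK]. The linear vector fields form $\gl_m\subset W$. Tensor products of $O$ and $W$ are rational $GL_m$-modules, so their $\gl_m$-submodules are $GL_m$-stable.

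For $0\neq v\in T$, let $C_v$ be the centralizer of $v$ in $W$. For example,
\begin{equation}
C_{\ptl_m}=W_{m-1}\oplus\F[x_1,\dots,x_{m-1}]\ptl_m,\qquad [\ptl_1,C_{\ptl_m}]=C_{\ptl_m}.
\end{equation}
This algebra is generated by $W_{m-1}$ and $x_1\ptl_m$. Hence each $C_v$ is finitely generated and perfect. The spaces $C_v$ span $W$, because $O$ is spanned by the powers of linear forms $\ell$, and $\ell^k\ptl_j\in C_v$ when $v(\ell)=0$.
\psp

{\bf Lemma 2.1}. {\it Let $M$ be $O$ or $W$, and let $V$ be a $W$-module. Let $\be:M\times T\to V$ be a bilinear map such that, for all $0\neq v\in T$,
\begin{equation}\label{hyp}
\be(u,v)=0\;\;\mbox{if}\;\;v\cdot u=0,\qquad Y\cdot\be(u,v)=\be(Y\cdot u,v)\;\;\mbox{for}\;\;Y\in C_v.
\end{equation}
Then $\be(u,v)=c(v\cdot u)$ for a homomorphism of $W$-modules $c:M\to V$.}
\psp

{\it Proof}. A nonzero $v\in T$ acts surjectively on $M$. So there is a unique linear map $c_v$ with $\be(u,v)=c_v(v\cdot u)$, and $c_{\lambda v}=c_v$ for $\lambda\neq 0$.

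Let $v,w\in T$ be linearly independent and let $y\in M$ be killed by $v+w$. By integration, $y=v\cdot u$ for some $u$ killed by $v+w$. Then $w\cdot u=-y$ and
\begin{equation}
0=\be(u,v+w)=c_v(y)-c_w(y).
\end{equation}
Rescaling $w$, we see that $c_v=c_w$ on the kernel of $v+\lambda w$ for every $\lambda\neq 0$. These kernels contain all $\ell^k$ (if $M=O$) or all $\ell^k\ptl_j$ (if $M=W$), where $\ell$ is a linear form with $v(\ell)w(\ell)\neq 0$. Such forms are Zariski dense, so the kernels span $M$. Thus $c=c_v$ does not depend on $v$. By (\ref{hyp}) it commutes with every $C_v$, and hence with $W$.$\qquad\Box$
\psp

Let $K_M$ be the kernel of the surjective homomorphism of $W$-modules
\begin{equation}
M\otimes W\to M,\qquad u\otimes X\mapsto X\cdot u.
\end{equation}

{\bf Lemma 2.2}. {\it For $M=O$ or $W$, the module $K_M$ is generated by the elements $u\otimes v$ with $v\in T$ and $v\cdot u=0$. The modules $K_O$, $K_W$ and $O\otimes O$ are cyclic.}
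\psp

{\it Proof}. Let $V$ be the quotient of $M\otimes W$ by the submodule generated by these elements, and let $\be$ be the projection. Lemma 2.1 gives a homomorphism $c:M\to V$. The set of $X\in W$ such that $\be(u\otimes X)=c(X\cdot u)$ for all $u$ is an ideal containing $T$, so it equals $W$. Therefore $\be(K_M)=0$, which is the first assertion.

By the action of $GL_m$, the generators with $v=\ptl_m$ suffice. They are obtained by applying $C_{\ptl_m}$ to $x_1\otimes\ptl_m$ or to $\ptl_1\otimes\ptl_m$, respectively. Finally, $f\ptl_2$ sends $x_1\otimes x_2$ to $x_1\otimes f$, and $g\ptl_1$ sends the latter to $g\otimes f$ modulo $x_1\otimes O$. So $x_1\otimes x_2$ generates $O\otimes O$.$\qquad\Box$
\psp

{\bf Lemma 2.3}. {\it The $W$-modules $W$ and $O$ are finitely presented.}
\psp

{\it Proof}. Let $V$ be the $W$-module with generators $g(v)$, linear in $v\in T$, and relations
\begin{equation}
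X\cdot g(v)=g([X,v])\;\;\mbox{for}\;\;X\in\gl_m,\qquad C_{\ptl_m}\cdot g(\ptl_m)=0.
\end{equation}
It is finitely presented because $C_{\ptl_m}$ is finitely generated. The kernel of the map $X\otimes v\mapsto X\cdot g(v)$ is a $\gl_m$-submodule of $W\otimes T$, so $C_v\cdot g(v)=0$ for all $v\neq 0$. Lemma 2.1 applies to $\be(X,v)=-X\cdot g(v)$ and yields a homomorphism $c:W\to V$ with $X\cdot g(v)=c([X,v])$. Taking $X=\sum_jx_j\ptl_j$ gives $c(v)=g(v)$. Hence $c$ is inverse to the homomorphism $V\to W$ defined by $g(v)\mapsto v$.

Next let $V$ have generators $g(\ell)$, linear in the linear form $\ell$, and relations
\begin{equation}
X\cdot g(\ell)=g(X(\ell))\;\;\mbox{for}\;\;X\in\gl_m,\qquad Y\cdot g(x_m)=0\;\;\mbox{if}\;\;Y(x_m)=0.
\end{equation}
These $Y$ form the algebra $\F[x_m]W_{m-1}$, which is generated by $W_{m-1}$ and $x_m\ptl_1$. So $V$ is finitely presented. As before, $X\cdot g(\ell)=0$ whenever $X(\ell)=0$. Thus $X\cdot g(\ell)=c_{\ell}(X(\ell))$ for a linear map $c_\ell:O\to V$ if $\ell\neq 0$. For independent $\ell,\ell'$ and $f\in O$, choosing $X$ with $X(\ell)=f=-X(\ell')$ shows that $c_\ell(f)=c_{\ell'}(f)$. The common map $c$ commutes with every $Y$ that kills a nonzero linear form, and these $Y$ span $W$. Again $c(\ell)=g(\ell)$, so $c$ is an isomorphism.$\qquad\Box$
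\psp

Now let $\mathcal{L}$ be a Lie algebra with a given homomorphism $1:W\to\mathcal{L}$. This makes $\mathcal{L}$ a $W$-module. Put $H=\Hom_W(W,\mathcal{L})$. We call $a,b\in H$ {\it compatible} if there is an element $ab\in H$ such that
\begin{equation}\label{prod}
[a(X),b(Y)]=(ab)([X,Y])\qquad\mbox{for}\;\;X,Y\in W.
\end{equation}
The element $ab$ is then unique, the relation is symmetric, and $ab=ba$. The element $1$ is compatible with every $a$, and $1a=a$. Compatibility means that $X\otimes Y\mapsto[a(X),b(Y)]$ kills $K_W$. By Lemma 2.2 it is equivalent to
\begin{equation}\label{test}
[a(X),b(v)]=0\qquad\mbox{for}\;\;0\neq v\in T,\;X\in C_v.
\end{equation}
A subset of $H$ is {\it compatible} if any two of its elements, distinct or not, are compatible.
\psp

{\bf Lemma 2.4}. {\it Every compatible subset lies in a compatible subspace $H_0\ni 1$ which is a commutative associative algebra under {\rm (\ref{prod})}.}
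\psp

{\it Proof}. Take a maximal compatible subset $H_0$ containing the given one. It is a subspace containing 1. Let $a,b\in H_0$, and let $c\in H$ be compatible with both. For $X,Y\in C_v$ we have
\begin{equation}
[(ab)([X,Y]),c(v)]=[[a(X),b(Y)],c(v)]=0.
\end{equation}
Since $C_v$ is perfect, $ab$ is compatible with $c$ by (\ref{test}). This applies first to all $c\in H_0$ and then to $c=ab$. So $ab\in H_0$ by maximality.

For $a,b,c\in H_0$, the operators $\ad a(\ptl_1)$ and $\ad c(\ptl_1)$ commute. Applying both to $b(x_1^2\ptl_1)$, we find that $a(cb)$ and $c(ab)$ agree at $\ptl_1$. They are equal because $\ptl_1$ generates the module $W$.$\qquad\Box$
\psp

If $z\in\mathcal{L}$ commutes with $1(W)$, then $\Delta=\ad z$ acts on $H$ by composition, and
\begin{equation}\label{leib}
\Delta[a(X),b(Y)]=[(\Delta a)(X),b(Y)]+[a(X),(\Delta b)(Y)].
\end{equation}
In particular, $\Delta(ab)=(\Delta a)b+a(\Delta b)$ whenever $\{a,b,\Delta a,\Delta b\}$ is compatible.

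\section{Finite Presentations}

We now prove Theorem 1.1. Write $L=\cW(A)$. It contains the current algebra $A\otimes W$, and
\begin{equation}\label{mixed}
[f\dlt_i,aX]=\dlt_i(a)fX-aX(f)\dlt_i\qquad\mbox{for}\;\;f\in O,\;a\in A,\;X\in W.
\end{equation}
Suppose that a finite set $G$ generates $A$ as a differential algebra. Then $L$ is generated by
\begin{equation}\label{gens}
\mbox{finitely many generators of}\;W,\qquad \dlt_i,\;x_2\dlt_i\;\;(1\leq i\leq n),\qquad a\ptl_1\;\;(a\in G).
\end{equation}
Indeed, the elements $a$ for which $aW$ lies in the subalgebra so generated form a differential subalgebra containing $G$. So this subalgebra contains $A\otimes W$, and then all of $L$ by (\ref{mixed}).

For $A$ of linear type we take $G=\{b_1,\dots,b_p,u_1,\dots,u_e\}$, where the $b_j$ generate $B$ and the classes of the $u_j\in U$ generate $N$.
\psp

{\it Proof that {\rm (c)} implies {\rm (a)}}.
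\pse

Imposing the relations among the generators (\ref{gens}) one at a time, we write $L$ as the direct limit of finitely presented algebras $L_1\to L_2\to\cdots$. Let $\pi:L_k\to L$ be the projection. Maps into $L_k$ will be carried forward when $k$ increases, and ``eventually'' means after increasing $k$. A homomorphism from a finitely presented algebra or module into $L$ eventually lifts to $L_k$. A homomorphism from a finitely generated module into $L_k$ which vanishes in $L$ is eventually zero.

We shall construct a Lie algebra homomorphism $\sgm:L\to L_k$ with $\pi\sgm=\mbox{id}$. This suffices, since $L$ is then the quotient of $L_k$ by the finitely many relations $g=\sgm\pi(g)$, where $g$ runs through the generators.

First lift the inclusion of $W$ to $1:W\to L_k$, and put $H=\Hom_W(W,L_k)$. By Lemma 2.3, the maps $f\mapsto f\dlt_i$ lift to $W$-homomorphisms $d_i:O\to L_k$. Since $O\otimes O$ is cyclic, eventually
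\begin{equation}\label{dd}
[d_i(O),d_j(O)]=0\qquad\mbox{for all}\;\;i,j.
\end{equation}
The elements $d_i(1)$ commute with $1(W)$ and with each other. So the operators $\Delta_i=\ad d_i(1)$ make $H$ a $P$-module.
\psp

{\it Step 1}. Lifting $B$.
\pse

For $a\in G$, lift the map $X\mapsto aX$ to an element $\hat{a}\in H$. As $K_W$ is cyclic, these elements eventually form a compatible set. By Lemma 2.4 they lie in a commutative associative algebra. The algebra $B$ has finitely many defining relations, and these eventually hold for the $\hat b_j$. We get an algebra homomorphism $b\mapsto\hat b$ on $B$, whose image is compatible with each $\hat u_j$. Eventually $\Delta_i\hat b_j=\widehat{\dlt_ib_j}$ for all $i,j$. By (\ref{leib}), the homomorphism is then $P$-linear.
\psp

{\it Step 2}. Lifting $A$.
\pse

The kernel of the surjection $B\oplus P^e\to B+U$ given by $u_1,\dots,u_e$ embeds in $P^e$, so it is finitely generated. Hence $a\mapsto\hat a$ eventually extends to a $P$-linear map $B+U\to H$. Define
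\begin{equation}
\kappa:(B+U)\otimes(B+U)\to\Hom_W(K_W,L_k)
\end{equation}
by letting $\kappa(a\otimes b)$ be the restriction to $K_W$ of $X\otimes Y\mapsto[\hat a(X),\hat b(Y)]$. By (\ref{leib}), $\kappa$ is $P$-linear. It kills $B\otimes B$ and $B\otimes u_j$ by Step 1. Since $B$ is $P$-stable, it kills $B\otimes(B+U)$, and by symmetry also $(B+U)\otimes B$. Thus $\kappa$ factors through $N\otimes N$.

Now $N\otimes N$ is finitely generated by (c), $K_W$ is cyclic, and all values of $\kappa$ vanish in $L$. So eventually $\kappa=0$, that is, the image of $B+U$ is compatible. By Lemma 2.4, (\ref{linear}) and (\ref{leib}), our map extends to a $P$-linear algebra homomorphism on $A$. Therefore
\begin{equation}\label{current}
[\hat a(X),\hat b(Y)]=\widehat{ab}([X,Y]),\qquad \Delta_i\hat a=\widehat{\dlt_ia},\qquad \pi\hat a(X)=aX
\end{equation}
for all $a,b\in A$ and $X,Y\in W$.
\psp

{\it Step 3}. Lifting $AO\dlt_i$.
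\pse

Fix $i$. For $a\in A$, define a $W$-homomorphism $\be_a:O\otimes W\to L_k$ by
\begin{equation}
\be_a(f\otimes X)=\widehat{\dlt_ia}(fX)-[d_i(f),\hat a(X)].
\end{equation}
By (\ref{mixed}), $\pi\be_a(f\otimes X)=aX(f)\dlt_i$. Let $A'$ be the space of $a\in A$ with $\be_a(K_O)=0$. It contains 1, because $\be_1(f\otimes X)=d_i(X(f))$. It eventually contains $G$, because $K_O$ is cyclic. It is $P$-stable, because $\Delta_j\be_a=\be_{\dlt_ja}$ by (\ref{dd}).

We claim that $A'$ is closed under products. Let $a,b\in A'$, $0\neq v\in T$ and $v(f)=0$. Choose a linear form $\ell$ with $v(\ell)=1$. Then $v=[v,\ell v]$, and both $f\otimes v$ and $f\otimes\ell v$ lie in $K_O$. Hence
\begin{align}
[d_i(f),\widehat{ab}(v)]&=[d_i(f),[\hat a(v),\hat b(\ell v)]]\nonumber\\
&=[\widehat{\dlt_ia}(fv),\hat b(\ell v)]+[\hat a(v),\widehat{\dlt_ib}(f\ell v)]=\widehat{\dlt_i(ab)}(fv),
\end{align}
since $[fv,\ell v]=[v,f\ell v]=fv$. So $\be_{ab}(f\otimes v)=0$, and $ab\in A'$ by Lemma 2.2.

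It follows that $A'=A$. Thus there are $W$-homomorphisms $d_{i,a}:O\to L_k$, linear in $a$, with
\begin{equation}\label{dia}
[d_i(f),\hat a(X)]=\widehat{\dlt_ia}(fX)-d_{i,a}(X(f)),\qquad d_{i,1}=d_i.
\end{equation}

{\it Step 4}. The remaining relations.
\pse

Define $\sgm:L\to L_k$ by $\sgm(aX)=\hat a(X)$ and $\sgm(af\dlt_i)=d_{i,a}(f)$. This is a $W$-homomorphism with $\pi\sgm=\mbox{id}$. Put
\begin{equation}
\ves(y,z)=[\sgm(y),\sgm(z)]-\sgm([y,z]).
\end{equation}
By (\ref{dd}), (\ref{current}) and (\ref{dia}), $\ves$ vanishes on $L'\times L'$, where $L'=A\otimes W+\sum_iO\dlt_i$. The Jacobi identities in $L_k$ and $L$ therefore give
\begin{equation}\label{jac}
\ves(y_1,[y_2,y_3])+\ves(y_2,[y_3,y_1])+\ves(y_3,[y_1,y_2])=0
\end{equation}
for $y_1,y_2,y_3\in L'$. Take $y_2=bf\ptl_1$ and $y_3=x_1\dlt_i$, and let $y_1$ be $a\ptl_2$ or $x_2\dlt_j$. In both cases $[y_3,y_1]$ and $[y_1,y_2]$ lie in $A\otimes W$, while $[y_2,y_3]\equiv bf\dlt_i$ modulo $A\otimes W$. So (\ref{jac}) gives $\ves(y_1,bf\dlt_i)=0$ for all $b\in A$ and $f\in O$. Thus $\ves(y_1,L)=0$.

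The elements $y$ with $\ves(y,L)=0$ form a subalgebra of $L$. It contains $W$, $A\ptl_2$ and all $x_2\dlt_j$, and these generate $L$. Hence $\sgm$ is a Lie algebra homomorphism.$\qquad\Box$
\psp

Clearly (a) implies (b). The last implication comes from a condition that is necessary for every $A$. Let $\Omega^2_A$ be the module of K\"ahler 2-forms. Through the Lie derivatives it is a module over the ring $A[\dlt]$ of formal differential operators in $\dlt_1,\dots,\dlt_n$.
\psp

{\bf Proposition 3.1}. {\it Let $A$ be generated by a finite set as a differential algebra. If $\cW(A)$ is of type $FP_2$, then $\Omega^2_A$ is a finitely generated $A[\dlt]$-module.}
\psp

{\it Proof}. For a quotient $V$ of the $A[\dlt]$-module $\Omega^2_A$, the space $A_V=A\oplus V$ is an associative algebra under
\begin{equation}
(a,\omega)(b,\omega')=(ab,\;a\omega'+b\omega+da\wedge db),
\end{equation}
and the $\dlt_i$ act on it by commuting derivations. Let $Q_V$ be the tensor product of $A_V[\dlt]$ with the Weyl algebra in $x_j,\ptl_j$. Then $L$ is a Lie subalgebra of $Q_0$, and the kernel $J_V$ of $Q_V\to Q_0$ has square zero. The inclusion of $A$ in $A_V$ gives a linear map $\iota:L\to Q_V$.

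Write $L=F/R$, with $F$ free on the generators (\ref{gens}). Let $\phi_V:F\to Q_V$ be the Lie algebra homomorphism that agrees with $\iota$ on them. Then $\phi_V(R)\subset J_V$, so $\phi_V([R,R])=0$. Choose finitely many elements of $R$ that generate $R/[R,R]$. For $V=\Omega_A^2$, their images involve only finitely many 2-forms. From now on let $V$ be the quotient of $\Omega^2_A$ by the submodule that these forms generate. Then $\phi_V(R)=0$, and we obtain a homomorphism $\phi:L\to Q_V$.

The map $\iota$ is a homomorphism on the subalgebra $W+\sum_i\F\dlt_i$, and it is equivariant for this subalgebra on $A\otimes W$. Therefore $\phi(aX)=\iota(aX)$ for all $a\in PG$ and $X\in W$. For $a,b\in PG$ we get
\begin{equation}
0=\phi([a\ptl_1,b\ptl_2])=[\iota(a\ptl_1),\iota(b\ptl_2)]=2(da\wedge db)\ptl_1\ptl_2.
\end{equation}
Since $PG$ generates the algebra $A$, the forms $da\wedge db$ generate $\Omega^2_A$. Hence $V=0$.$\qquad\Box$
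\psp

{\it Proof that {\rm (b)} implies {\rm (c)}}.
\pse

The module $\Omega^2_A$ maps onto $\Omega^2_{A/B}=A\otimes\Lambda^2N$. Any finite subset of the latter lies in an $A[\dlt]$-submodule $A\otimes N'$, where $N'$ is a finitely generated $P$-submodule of $\Lambda^2N$. By Proposition 3.1, $\Lambda^2N$ is finitely generated.

The passage to $N\otimes N$ is known from [BG], and the argument is short. The operators $\tau_i=\dlt_i\otimes 1-1\otimes\dlt_i$ commute with $P$ and interchange the symmetric and skew-symmetric tensors. Moreover, $N\otimes N$ is finitely generated over $P[\tau_1,\dots,\tau_n]$. Its submodule $\Lambda^2N+\sum_i\tau_i\Lambda^2N$ is finitely generated over $P$. The quotient is killed by every $\tau_i$, so it too is finitely generated over $P$. This completes the proof of Theorem 1.1.$\qquad\Box$
\psp

{\bf Example}. Taking $N=0$, we see that $\cW(B)$ is finitely presented for every finitely generated commutative algebra $B$ with commuting derivations. For $n=0$ this is the current algebra $B\otimes W$. It also covers the simple algebras of [X, Theorem 2.2] whenever the group $\Gamma$ there is finitely generated and at least two of the homomorphisms $\varphi_p$ vanish.

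\section{Growth}

In this section we show that the growth of $\cW(A)$ is determined by $N$.
\psp

{\bf Proposition 4.1}. {\it Let $A$ be of linear type and let $N$ have Krull dimension $r\geq 1$. Then $\cW(A)$ has growth $\exp(k^{r/(r+1)})$.}
\psp

{\it Proof}. Choose a Gr\"obner basis of the kernel of $P^e\to N$ for an order refining the degree. The standard monomials give elements $\dlt^{\al}u_j\in A$ which form a basis of $B+U$ modulo $B$. So $A$ is the polynomial algebra over $B$ in these elements. We call them the {\it variables} and give $\dlt^\al u_j$ the weight $|\al|+1$. The number $\nu(x)$ of variables of weight at most $x$ is a Hilbert function of $N$. Hence there are constants $c_1,c_2>0$ with
\begin{equation}\label{hilb}
c_1x^r\leq\nu(x)\leq c_2x^r\qquad\mbox{for}\;\;x\geq 1.
\end{equation}
Let $S_k$ be the span of the monomials of weight at most $k$ in the variables. Let $B_k$ be the span of the monomials of degree at most $k$ in $b_1,\dots,b_p$. We add $\ptl_1$ and the $u_jx_1\ptl_1$ to the generators (\ref{gens}).

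For a variable $y=\dlt^\al u_j$ and $a\in A$, we have
\begin{equation}
yx_1\ptl_1=(\ad\dlt)^\al(u_jx_1\ptl_1),\qquad [a\ptl_1,yx_1\ptl_1]=ay\ptl_1.
\end{equation}
Therefore $\gamma(k+1)\geq\dim S_k$.

In the other direction, each $\dlt_i$ raises the degree in $B$ by a bounded amount. Division by the Gr\"obner basis then gives a constant $c$ with the following property: for every $g\in G$ and every $\al$, the element $\dlt^\al g$ is a linear combination of variables of weight at most $|\al|+1$ plus an element of $B_{c(|\al|+1)}$. Each letter of a Lie word contributes to its coefficients at most one factor from $G$ or one differentiation $\dlt_i$. So a word of length at most $k$ has coefficients in $B_{ck}S_k\otimes O$, and their degree in $x$ is bounded linearly in $k$. Thus $\gamma(k)\leq k^C\dim S_k$ for some $C$ and all large $k$.

It remains to estimate $\dim S_k$. The $2^{\nu(j)}$ square-free monomials in the variables of weight at most $j$ have weight at most $c_2j^{r+1}$. This gives the required lower bound. For $\lambda>0$ we have, by (\ref{hilb}),
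\begin{equation}
\log\dim S_k\leq\lambda k+\sum_{i\geq 1}\frac1i\sum_ye^{-i\lambda\,{\rm wt}(y)}\leq\lambda k+c_2\,r!\,\lambda^{-r}\sum_{i\geq 1}i^{-r-1},
\end{equation}
where $y$ runs through the variables. The choice $\lambda=k^{-1/(r+1)}$ gives the upper bound.$\qquad\Box$

\section{Simple Algebras}

It remains to find algebras of linear type with $N$ infinite-dimensional and without nonzero proper differential ideals. We obtain them by adjoining integrals that depend on parameters.

Let $r\geq 1$. Choose $p_1,\dots,p_l\in\F[s]=\F[s_1,\dots,s_r]$ such that $\F[s]$ is a finite module over $\F[p_1,\dots,p_l]$. Set
\begin{equation}
B=\F[z,t_1,\dots,t_l,s_0^{\pm1},s_1^{\pm 1},\dots,s_r^{\pm1},E^{\pm1}],\qquad \Phi=s_0+s_0^{-1}+\sum_{i=1}^lt_ip_i.
\end{equation}
Let $U=\{u(f)\mid f\in\F[s]\}$ be a copy of the vector space $\F[s]$, and put $A=B\otimes S(U)$. Define derivations $\dlt_0,\dlt_1,\dots,\dlt_l$ of $A$ by
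\begin{equation}
\begin{array}{c|ccccc}
&z&t_j&s_j&E&u(f)\\ \hline
\dlt_0&1&0&(j+1)z^js_j&\dlt_0(\Phi)E&fE\\
\dlt_i\;(i\geq 1)&0&\ptl t_j/\ptl t_i&0&p_iE&u(p_if)
\end{array}
\end{equation}
They commute, as one checks on the generators. One may think of
\begin{equation}
s_j=\exp(z^{j+1}),\qquad E=\exp\Phi,\qquad u(f)=\int fE\,dz.
\end{equation}
The algebra $A$ is of linear type. Its module $N$ is $\F[s]$, on which $\dlt_0$ acts as zero and $\dlt_i$ as multiplication by $p_i$. This module has Krull dimension $r$.

We need a form of the classical independence criteria of Ostrowski and Kolchin. A ring with a derivation $\dlt$ is {\it $\dlt$-simple} if it has no $\dlt$-stable ideals other than zero and itself.
\psp

{\bf Lemma 5.1}. {\it Let $C$ be a $\dlt$-simple commutative algebra with field of constants $K$. Each of the following extensions is $\dlt$-simple with field of constants $K$:

{\rm (i)} $C[y^{\pm1}]$ with $\dlt y=hy$, where $h\in C$ and $\dlt c+khc\neq 0$ for all $0\neq c\in C$ and all integers $k\neq 0$;

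{\rm (ii)} $C\otimes_KS_K(U')$, where $\dlt$ maps $U'$ to $C$ and induces an injective $K$-linear map $U'\to C/\dlt C$.}
\psp

{\it Proof}. (i) In a nonzero stable ideal, choose a nonzero element $\sum_kc_ky^k$ with the fewest terms and with $c_0\neq 0$. Consider the elements of the ideal whose support is contained in the support of this one. Their coefficients of $y^0$ form a nonzero stable ideal of $C$, so we may assume $c_0=1$. The derivative $\sum_k(\dlt c_k+khc_k)y^k$ then has fewer terms and must vanish. Hence $c_k=0$ for $k\neq 0$, and the ideal contains 1. The same formula determines the constants.

(ii) We may assume that $U'$ is finite-dimensional. Take $0\neq u\in U'$, and let $f=c_du^d+c_{d-1}u^{d-1}+\cdots\in C[u]$ have degree $d\geq 1$. Then
\begin{equation}
\dlt f=\dlt(c_d)u^d+(dc_d\dlt u+\dlt c_{d-1})u^{d-1}+\cdots.
\end{equation}
If $c_d\notin K$, then $\dlt f$ has degree $d$. If $c_d\in K$, then $\dlt f$ is nonzero of degree $d-1$, because $\dlt u\notin\dlt C$. So there are no new constants. An element of least degree in a nonzero stable ideal can be taken monic, and so it has degree 0. Thus $C[u]$ is $\dlt$-simple. Finally, $\dlt f\in C$ forces $f\in Ku+C$. Hence the hypothesis holds for $C[u]$ and a complement of $Ku$ in $U'$, and we conclude by induction.$\qquad\Box$
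\psp

{\bf Theorem 5.2}. {\it For the above $A$, the Lie algebra $\cW(A)$ is finitely generated and central simple, and it has growth $\exp(k^{r/(r+1)})$. Let $s'=(s_1',\dots,s_r')$ be a second set of variables. Then $\cW(A)$ is finitely presented if and only if $\F[s,s']$ is a finite module over}
\begin{equation}\label{finite}
\F[\,p_1(s)+p_1(s'),\;\dots,\;p_l(s)+p_l(s')\,].
\end{equation}

{\it Proof}. In view of Theorem 1.1 and Proposition 4.1, only central simplicity needs proof. Put $K=\F(t_1,\dots,t_l)$. We first show that $A\otimes_{\F[t]}K$ is $\dlt_0$-simple with constants $K$.

This holds for $K[z]$. Adjoin $s_0^{\pm1},\dots,s_r^{\pm1}$ in turn. If $\mu$ is a Laurent monomial in the earlier $s_i$ and $0\neq f\in K[z]$, then
\begin{equation}
\dlt_0(f\mu)+k(j+1)z^jf\mu=(f'+gf)\mu
\end{equation}
with $g\in K[z]$, and $g\neq 0$ for $k\neq 0$. Comparing degrees gives $f'+gf\neq 0$. So Lemma 5.1(i) applies at each stage, and we reach $C=K[z,s_0^{\pm1},\dots,s_r^{\pm1}]$.

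Grade $C$ by the degree in $s_0$. The derivation $\dlt_0$ preserves this grading, and
\begin{equation}
h=\dlt_0(\Phi)=s_0-s_0^{-1}+h_0\qquad\mbox{with}\;\;h_0\;\mbox{of degree}\;0.
\end{equation}
Let $0\neq c\in C$ have lowest degree $a$ and highest degree $b$. For $k\neq 0$, the element $\dlt_0c+khc$ has nonzero components in the two degrees $a-1$ and $b+1$. In particular it is nonzero, so Lemma 5.1(i) applies to $C[E^{\pm1}]$.

Next suppose that $fE\in\dlt_0(C[E^{\pm1}])$ with $f\in K[s_1,\dots,s_r]$. Comparing the coefficients of $E$ gives $f=\dlt_0c+hc$ for some $c\in C$. As $f$ has degree 0 in $s_0$, this forces $c=0$ and $f=0$. So Lemma 5.1(ii) applies to $U'=K\otimes U$, which proves our claim.

Consequently every nonzero differential ideal of $A$ has nonzero intersection with $\F[t_1,\dots,t_l]$. Applying $\dlt_1,\dots,\dlt_l$, we see that it contains 1. The common constants of the $\dlt_i$ are the scalars. Both statements carry over to $\cA=A\otimes O$ with the derivations $\dlt_i,\ptl_j$. These derivations are linearly independent, being dual to $z,t_i,x_j$.

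Passman's theorem [P] states that, in characteristic 0, the Witt type algebra $\cA\otimes\mathcal{D}$ of a nonzero space $\mathcal{D}$ of commuting derivations is simple exactly when $\cA$ is $\mathcal{D}$-simple and $\cA^{\mathcal{D}}\otimes\mathcal{D}$ acts faithfully on $\cA$. Hence $\cW(A)$ is simple. The argument is valid over every extension of $\F$, so $\cW(A)$ is central simple.$\qquad\Box$
\psp

{\it Proof of Theorem 1.2}.
\pse

Take $m=2$, $l=2r$ and
\begin{equation}\label{choice}
p_1=s_1^{qr},\qquad p_j=s_j\;\;(2\leq j\leq r),\qquad p_{r+j}=p_j^2\;\;(1\leq j\leq r).
\end{equation}
The rank is $2r+3$. Two elements are integral over the algebra generated by their sum and the sum of their squares. So the $p_j(s)$ and $p_j(s')$, and then the $s_j$ and $s_j'$, are integral over (\ref{finite}). By Theorem 5.2, $\cW(A)$ is finitely presented and central simple, with the stated growth.

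Label the $qr$ elements $u(s_1^i)$, $0\leq i<qr$, as $w_{a,j}$ with $1\leq a\leq q$ and $1\leq j\leq r$. Their derivatives of all orders with respect to $\dlt_1,\dots,\dlt_r$ are the values of $u$ at distinct monomials, so they are algebraically independent. Therefore a Lie polynomial vanishes on the $q$ elements $\sum_{j=1}^rw_{a,j}\dlt_j$ exactly when it is an identity of $W_r$. These elements generate the required free algebra.$\qquad\Box$
\psp

{\bf Example}. Let $m=2$, $r=1$ and $(p_1,p_2)=(s_1,s_1^d)$ with $d\geq 2$. Then $A$ is generated over $B$ by the derivatives of
\begin{equation}
u(1)=\int\exp\left(2\cosh z+t_1e^{z^2}+t_2e^{dz^2}\right)dz,
\end{equation}
which satisfies $\dlt_2u=\dlt_1^du$. The algebra $\cW(A)$ is central simple of rank 5 and has growth $\exp(\sqrt{k})$. The forms $s+s'$ and $s^d+s'^d$ have a nontrivial common zero exactly when $d$ is odd. Hence $\cW(A)$ is finitely presented for even $d$, and it is not of type $FP_2$ for odd $d$.

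\vspace{1cm}

\noindent{\Large \bf References}

\begin{description}

\item[{[B]}] G. Baumslag, Subalgebras of finitely presented solvable Lie algebras, {\it J. Algebra} {\bf 45} (1977), 295--305.

\item[{[BM]}] S. Berman and R. V. Moody, Lie algebras graded by finite root systems and the intersection matrix algebras of Slodowy, {\it Invent. Math.} {\bf 108} (1992), 323--347.

\item[{[BS]}] R. Biswal and S. J. Sierra, Ideals in enveloping algebras of affine Kac--Moody algebras, arXiv preprint, 2021.

\item[{[BG]}] R. M. Bryant and J. R. J. Groves, Finite presentation of abelian-by-finite-dimensional Lie algebras, {\it J. London Math. Soc.} {\bf 60} (1999), 45--57.

\item[{[FKK]}] B. Feigin, A. Kanel-Belov and A. Khoroshkin, On Noetherianity of tensor modules and homology of subalgebras of vector fields, arXiv:2211.08510.

\item[{[G]}] B. Greenfeld, Growth of finitely generated simple Lie algebras, arXiv:2006.14504.

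\item[{[K]}] N. Kawamoto, Generalizations of Witt algebras over a field of characteristic zero, {\it Hiroshima Math. J.} {\bf 16} (1986).

\item[{[KKM]}] A. A. Kirillov, M. L. Kontsevich and A. I. Molev, Algebras of intermediate growth, {\it Selecta Math. Soviet.} {\bf 9} (1990), 137--153.

\item[{[Ko]}] D. Ko\c{c}ak, Intermediate growth in finitely presented algebras, {\it Internat. J. Algebra Comput.} {\bf 27} (2017).

\item[{[LP]}] D. Leites and E. Poletaeva, Defining relations for classical Lie algebras of polynomial vector fields, {\it Math. Scand.} {\bf 81} (1997), 5--19; arXiv:math/0510019.

\item[{[M]}] O. Mathieu, Classification of simple graded Lie algebras of finite growth, {\it Invent. Math.} {\bf 108} (1992), 455--519.

\item[{[N]}] V. Nekrashevych, Palindromic subshifts and simple periodic groups of intermediate growth, {\it Ann. of Math.} {\bf 187} (2018), 667--719.

\item[{[O]}] J. M. Osborn, New simple infinite-dimensional Lie algebras of characteristic 0, {\it J. Algebra} {\bf 185} (1996), 820--835.

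\item[{[P]}] D. S. Passman, Simple Lie algebras of Witt type, {\it J. Algebra} {\bf 206} (1998), 682--692.

\item[{[X]}] X. Xu, New generalized simple Lie algebras of Cartan type over a field with characteristic 0, {\it J. Algebra} {\bf 224} (2000), 23--58.

\item[{[ZZ]}] E. Zelmanov and Z. Zhang, Finite presentability of universal central extensions of $\mathfrak{sl}_n$, arXiv preprint.

\end{description}
\end{document}
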